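\documentclass[a4paper,fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Sc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\divS}{\operatorname{div}_\Sigma}
\newcommand{\Acirc}{\mathring{A}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\half}{\tfrac12}

\title{A first variation proof of the concentration theorem\\
for small surfaces of Willmore type}
\author{Claude}
\date{Autonomous unpublished manuscript}

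\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of a theorem of Lamm and Metzger: surfaces of
  Willmore type with positive mean curvature can shrink to a point $p$
  of a Riemannian three-manifold only if $p$ is critical for the scalar
  curvature, and their Lagrange parameters then tend to
  $-\frac13\Scal(p)$. The proof tests the Euler--Lagrange equation with
  $1/H$, with a dilation and with a translation. It needs no estimates
  for derivatives of the second fundamental form and no approximation
  by round spheres.

  The argument also shows that the original hypotheses on the topology
  and on the Lagrange parameter can be dropped.
\end{abstract}

\section{Introduction}
Surfaces of Willmore type were introduced by Lamm, Metzger and Schulze
\cite{LMS11} in order to foliate the ends of asymptotically flat
manifolds. Lamm and Metzger \cite{LM10} then found a necessary
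condition for such surfaces to exist in arbitrarily small balls around
a point. The purpose of this paper is to obtain their theorem directly
from first variation formulas and the Gauss--Bonnet theorem.

A closed surface $\Sigma$ in a Riemannian three-manifold $(M,g)$ is
\emph{of Willmore type with multiplier $\lambda\in\mathbf{R}$} if
\begin{equation}
  \label{eq:EL}
  \Delta H + H|\Acirc|^2 + H\Ric(\nu,\nu) + \lambda H = 0 .
\end{equation}
Here $\nu$ is a unit normal, $H$ is the sum of the principal
curvatures, $\Acirc$ is the trace free second fundamental form, and
$\Ric$ is the Ricci tensor of $M$. The solutions of \eqref{eq:EL} are
the critical points of
\begin{equation*}
  \CW(\Sigma) = \frac12\int_\Sigma H^2\dmu
\end{equation*}
among surfaces of fixed area $|\Sigma|$. Those with $\lambda=0$ are the
Willmore surfaces. Writing $\Scal$ for the scalar curvature of $M$, we
prove the following.

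\begin{theorem}
  \label{thm:main}
  Let $(M,g)$ be a smooth Riemannian three-manifold and $p\in M$. There
  exist $r_0>0$ and a constant $C$, the latter depending only on bounds
  for the curvature and its first two derivatives near $p$, with the
  following property.

  Let $r\leq r_0$ and let $\Sigma\subset B_r(p)$ be a closed connected
  immersed surface of Willmore type with multiplier $\lambda$ and with
  $H>0$. Then $\Sigma$ is a topological sphere, and
  \begin{equation*}
    \big|\lambda+\tfrac13\Scal(p)\big|\leq Cr,
    \qquad
    |\nabla\Scal(p)|\leq Cr^{1/2}.
  \end{equation*}
  In particular, if there are such surfaces $\Sigma_r\subset B_r(p)$
  with multipliers $\lambda_r$ for arbitrarily small $r$, then
  \begin{equation*}
    \lim_{r\to0}\big|\lambda_r+\tfrac13\Scal(p)\big|=0
    \qquad\text{and}\qquad
    \nabla\Scal(p)=0 .
  \end{equation*}
\end{theorem}

The last statement is \cite[Theorem 1.1]{LM10}, where it is assumed in
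addition that $\Sigma_r$ is a sphere and that
$\lambda_r\geq-\varepsilon/|\Sigma_r|$ for a small $\varepsilon$. We
estimate $\lambda$ in section~\ref{sec:apriori} and $\nabla\Scal$ in
section~\ref{sec:proof}.

The idea is as follows. Division of \eqref{eq:EL} by $H$ bounds
$\int|\Acirc|^2$ by $-\lambda|\Sigma|-\int\Ric(\nu,\nu)$. A dilation
shows that $\lambda|\Sigma|$ agrees to leading order with
$\int(2\Ric(\nu,\nu)-\Scal)$. What remains is the integral of the
normal component of a trace free tensor, and on an almost umbilical
surface this integrand is almost a divergence. Hence
$\int|\Acirc|^2=o(|\Sigma|)$, which is just enough for a translation to
detect $\nabla\Scal$.

The proof in \cite{LM10} varies $\Sigma$ with normal speed
$H^{-1}g(b,\nu)$ for a constant vector $b$. To control this variation
it uses integral estimates for $\nabla A$ and $\nabla^2H$ from
\cite{LMS11}, the Michael--Simon inequality, an $L^\infty$-bound for
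$H^{-1}$, and the rigidity theorem of De~Lellis and M\"uller
\cite{DM05,DM06}. None of these is used here. Later work replaces the
condition $H>0$ by an energy bound. Lamm and Metzger \cite{LM13} treat
energies close to $8\pi$, and Friedrich \cite{Fr} extends their method
to the Hawking energy. By blow-up analysis, Laurain and Mondino
\cite{LaMo} treat spheres with $\CW\leq16\pi-\delta$, and Huang
\cite{Hu} treats embedded spheres of bounded energy. Metzger \cite{Me}
obtains finer position estimates. We do not reprove these extensions.
For the converse question of existence near non-degenerate critical
points of $\Scal$ see \cite{IMM,LMS20}, and for the analogous results
on constant mean curvature surfaces see Ye \cite{Ye}.

Several of our ingredients come from these papers. The division by $H$
and the splitting \eqref{eq:split} of $\CW$ are taken from
\cite{LMS11,LM10}. Dilations were used to bound $\lambda$ in
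\cite[Proposition 5.3]{LM13} and again in \cite{LaMo}, and translations
are a familiar test variation in the asymptotically flat setting, see
for example \cite{EKMS}. Two observations make the shorter proof
possible. The first is that under both variations the change of
$\int|\Acirc|^2$ carries a factor $\Acirc$ and involves no derivative
of $A$ (lemma~\ref{thm:variation}). The second is a formula of
Minkowski type, which takes the place of the De~Lellis--M\"uller
theorem (lemma~\ref{thm:average}).

Setting $\lambda=0$ in theorem~\ref{thm:main} extends to every genus
the non-existence result in \cite{LM10}, which in turn goes back to
Mondino \cite{Mo}.

\begin{corollary}
  If $\Scal(p)\neq0$ or $\nabla\Scal(p)\neq0$, then some ball $B_r(p)$
  contains no closed Willmore surface with $H>0$.
\end{corollary}

Section~\ref{sec:expansion} is a supplement, on which the proof of
theorem~\ref{thm:main} does not depend. There we recover the expansion
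of $\CW$ and the rate $|\nabla\Scal(p)|\leq Cr$ from \cite{LM10}.

\section{Preliminaries}
\label{sec:prelim}
This section fixes the notation and proves three lemmas. None of them
uses the sign of $H$.

\subsection{Notation}
Choose $\rho\in(0,1)$ so small that for each $q\in B_\rho(p)$ there are
normal coordinates $x$ on $B_{2\rho}(q)$, centered at $q$, in which
$g=g^E+h$ with $g^E$ the Euclidean metric, $|h|\leq\half$ and
\begin{equation*}
  |x|^{-2}|h|+|x|^{-1}|\partial h|+|\partial^2h|
  +|\Ric|+|\nabla\Ric|+|\nabla^2\Ric|\leq h_0 .
\end{equation*}
For small $\rho$ the constant $h_0$ can be taken to depend only on the
curvature bounds in theorem~\ref{thm:main}. Constants $C$, including
those implicit in the $O$-notation, depend only on $h_0$. The radius
$r_0\leq\rho$ will be decreased finitely many times.

Throughout, $\Sigma\subset B_r(p)$ with $r\leq r_0$ is a closed
connected immersed surface with a unit normal $\nu$. We center the
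coordinates at a point $q\in\Sigma$ and put
\begin{equation*}
  d=\max_\Sigma|x|\leq2r .
\end{equation*}
We also write $x$ for the position vector field, and $b$ denotes a
vector field with constant coefficients and Euclidean length one. On
$\{|x|\leq d\}$ the Christoffel symbols satisfy $|\Gamma|\leq Cd$ and
$|\partial\Gamma|\leq C$, so that
\begin{equation}
  \label{eq:fields}
  |\nabla x-\id|\leq Cd^2,\qquad |\nabla^2x|\leq Cd,\qquad
  |\nabla b|\leq Cd,\qquad |\nabla^2b|\leq C .
\end{equation}

Let $\gamma$ be the induced metric, $e_1,e_2$ a local orthonormal frame
of $\Sigma$, and $A(u,v)=g(\nabla_u\nu,v)$, so that
$A=\Acirc+\half H\gamma$. For a vector field $X$ along $\Sigma$ with
tangential part $X^\top$ we set
$\divS X=\sum_ig(\nabla_{e_i}X,e_i)$. Then
\begin{equation}
  \label{eq:div}
  \divS X^\top=\divS X-Hg(X,\nu),
  \qquad
  \int_\Sigma\divS X^\top\dmu=0 .
\end{equation}

\subsection{The Willmore functional}
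Let $G=\Ric-\half\Scal\,g$ be the Einstein tensor, which has
$\tr G=-\half\Scal$, and set
\begin{equation*}
  \CA=\int_\Sigma|A|^2\dmu,\qquad
  \CU=\int_\Sigma|\Acirc|^2\dmu,\qquad
  \CV=2\int_\Sigma G(\nu,\nu)\dmu .
\end{equation*}
By the Gauss equation, twice the Gauss curvature of $\Sigma$ equals
$\half H^2-|\Acirc|^2-2G(\nu,\nu)$. The Gauss--Bonnet theorem therefore
gives
\begin{equation}
  \label{eq:split}
  \CW=4\pi\chi(\Sigma)+\CU+\CV,
  \qquad
  \CA=\CW+\CU=4\pi\chi(\Sigma)+2\,\CU+\CV .
\end{equation}
We differentiate the first identity along vector fields whose flow is
almost a homothety.

\begin{lemma}
  \label{thm:variation}
  Let $\Sigma$ satisfy \eqref{eq:EL}, let $X$ be a vector field on
  $B_{2\rho}(q)$, and write $\nabla X=c\,\id+Q$ with a constant $c$.
  Then
  \begin{equation*}
    \Big|c\big(\lambda|\Sigma|-\CV\big)
    -\int_\Sigma(\nabla_XG)(\nu,\nu)\dmu\Big|
    \leq
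    C\int_\Sigma|\Acirc|\big(|A||Q|+|\nabla Q|\big)
    +(1+|\lambda|)|Q|\dmu .
  \end{equation*}
\end{lemma}
\begin{proof}
  Let $\phi_t$ be the flow of $X$, and let $\delta$ denote the
  derivative along $\phi_t(\Sigma)$ at $t=0$. The area element changes
  at the rate $\divS X=2c+O(|Q|)$, and the normal has covariant time
  derivative $-\sum_ig(\nabla_{e_i}X,\nu)e_i=O(|Q|)$. Hence
  \begin{equation*}
    \delta\CV=2c\,\CV+2\int_\Sigma(\nabla_XG)(\nu,\nu)\dmu
    +O\Big(\int_\Sigma|Q|\dmu\Big).
  \end{equation*}
  The first variation of $\CW$ is
  $-\int_\Sigma(\Delta H+H|\Acirc|^2+H\Ric(\nu,\nu))\,g(X,\nu)\dmu$.
  By \eqref{eq:EL} and \eqref{eq:div} this means
  \begin{equation*}
    \delta\CW=\lambda\int_\Sigma\divS X\dmu
    =2c\lambda|\Sigma|+O\Big(|\lambda|\int_\Sigma|Q|\dmu\Big).
  \end{equation*}

  To find $\delta\CU$ we keep the surface fixed and move the metric.
  Since $\CU$ is scale invariant, its value on $\phi_t(\Sigma)$ equals
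  its value on $\Sigma$ in the metric $g_t=e^{-2ct}\phi_t^*g$. Denoting
  $t$-derivatives at $t=0$ by a dot, we have
  $\dot g(u,v)=g(Qu,v)+g(u,Qv)$. Thus $|\dot\gamma|\leq C|Q|$ and
  $|\dot\Gamma|\leq C|\nabla Q|$. For tangent fields $u,v$ we have
  $A_t(u,v)=-n_t(\nabla^t_uv)$, where $n_t$ is the one-form of unit
  $g_t$-length that annihilates $T\Sigma$. This form changes only by a
  factor, namely $\dot n=\half\dot g(\nu,\nu)\,n_0$. Therefore
  \begin{equation*}
    \dot A(u,v)=\half\dot g(\nu,\nu)A(u,v)
    -g\big(\dot\Gamma(u,v),\nu\big).
  \end{equation*}
  It follows that the derivative of
  $\Acirc=A-\half(\tr_\gamma A)\gamma$ is $O(|A||Q|+|\nabla Q|)$. As
  $\CU$ is quadratic in $\Acirc$,
  \begin{equation*}
    |\delta\CU|\leq
    C\int_\Sigma|\Acirc|\big(|A||Q|+|\nabla Q|\big)\dmu .
  \end{equation*}
  By \eqref{eq:split} we have $\delta\CW-\delta\CV=\delta\CU$, and the
  lemma follows.
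\end{proof}

\subsection{Small surfaces}
Next we compare $d$ with the area. The following is a weak form of
Simon's estimates \cite[Lemma 1.1]{Si}. Because we can afford $\CA$ in
place of $\CW$, the bound for $d$ follows by slicing with planes. For
related slicing arguments see \cite{Mi,To}.

\begin{lemma}
  \label{thm:size}
  If $r_0$ is small enough, then
  \begin{equation*}
    |\Sigma|\leq2d^2\CA
    \qquad\text{and}\qquad
    d\leq C|\Sigma|^{1/2}\CA^{1/2}+Cd|\Sigma| .
  \end{equation*}
\end{lemma}
\begin{proof}
  For small $r_0$ we have $\divS x\geq1$ by \eqref{eq:fields}. Then
  \eqref{eq:div} and $H^2\leq2|A|^2$ give
  $|\Sigma|\leq\int_\Sigma Hg(x,\nu)\dmu\leq d\,|\Sigma|^{1/2}(2\CA)^{1/2}$,
  which is the first inequality.

  For the second, regard $\Sigma$ as a surface in Euclidean space and
  mark the corresponding quantities by $E$. Choose a linear height
  function $z$ of unit slope that takes the values $0$ and $d$ on
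  $\Sigma$. Since $\Sigma$ is connected, for almost every $t\in(0,d)$
  the level set $\{z=t\}$ is a non-empty union of closed immersed plane
  curves. Their curvature $\kappa$ satisfies
  $\int|\kappa|\,\mathrm{d}s\geq2\pi$ by Fenchel's theorem. If $\tau$
  is their unit tangent, Meusnier's formula reads
  $|A^E(\tau,\tau)|=|\kappa|\,|\nabla^Ez|$, where $\nabla^Ez$ is the
  gradient along $\Sigma$. By the coarea formula,
  \begin{equation*}
    2\pi d
    \leq\int_0^d\!\int_{\{z=t\}}|\kappa|\,\mathrm{d}s\,\mathrm{d}t
    \leq\int_\Sigma|A^E|\dmu^E
    \leq C\int_\Sigma\big(|A|+d\big)\dmu .
  \end{equation*}
  The last step holds because the two metrics are comparable and
  $|\Gamma|\leq Cd$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Almost umbilical surfaces}
On a round sphere the mean value of a quadratic form in $\nu$ is one
third of its trace. On a general surface the defect is controlled by
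$\Acirc$.

\begin{lemma}
  \label{thm:average}
  Let $T$ be a symmetric two-tensor field with
  $|T|+|\nabla T|\leq\Lambda$ on $\{|x|\leq d\}$. Then
  \begin{equation*}
    \Big|\int_\Sigma T(\nu,\nu)\dmu-\frac{|\Sigma|}{3}\tr T(q)\Big|
    \leq C\Lambda d\int_\Sigma\big(1+|\Acirc|\big)\dmu .
  \end{equation*}
\end{lemma}
\begin{proof}
  Since $|\tr T-\tr T(q)|\leq C\Lambda d$, it suffices to treat the
  trace free part $S$ of $T$, which we also regard as an endomorphism.
  The vector fields
  \begin{equation*}
    Z=S(\nu,\nu)\,x-g(x,\nu)\,S\nu
    \qquad\text{and}\qquad
    Y=2Z+(Sx)^\top
  \end{equation*}
  are tangent to $\Sigma$. Write $\approx$ for equality up to an error
  of at most $Cd\big(|\nabla S|+d|S|+|S||\Acirc|\big)$. From
  $\nabla_{e_i}\nu=\half He_i+\Acirc e_i$ and
  $\sum_iS(e_i,e_i)=-S(\nu,\nu)$, together with \eqref{eq:fields} and
  \eqref{eq:div}, we get
  \begin{align*}
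    \divS\big(S(\nu,\nu)\,x\big)
    &\approx2S(\nu,\nu)+HS(x^\top,\nu),\\
    \divS\big(g(x,\nu)\,S\nu\big)
    &\approx\half HS(x^\top,\nu)-\half Hg(x,\nu)S(\nu,\nu),\\
    \divS(Sx)^\top
    &\approx-S(\nu,\nu)-HS(x,\nu).
  \end{align*}
  The first two lines give
  $\divS Z\approx2S(\nu,\nu)+\half HS(x,\nu)$. So the terms containing
  $H$ cancel in $\divS Y$, and
  \begin{equation}
    \label{eq:minkowski}
    \big|\divS Y-3S(\nu,\nu)\big|
    \leq Cd\big(|\nabla S|+d|S|+|S||\Acirc|\big).
  \end{equation}
  Integration over $\Sigma$ proves the lemma.
\end{proof}

\section{A priori estimates}
\label{sec:apriori}
From now on $\Sigma$ satisfies \eqref{eq:EL} and $H>0$. We use the
equation in three ways. First, dividing it by $H$ and integrating, with
$\int_\Sigma H^{-1}\Delta H\dmu=\int_\Sigma|\nabla\log H|^2\dmu\geq0$,
we obtain
\begin{equation}
  \label{eq:one}
  \CU\leq-\lambda|\Sigma|-\int_\Sigma\Ric(\nu,\nu)\dmu .
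\end{equation}
Next we apply lemma~\ref{thm:variation} to the dilation $X=x$ with
$c=1$ and to the translation $X=b$ with $c=0$. By the Cauchy--Schwarz
inequality and lemma~\ref{thm:size} we have
$\int_\Sigma|\Acirc|(d|A|+1)\dmu\leq Cd\,(\CU\CA)^{1/2}$. In view of
\eqref{eq:fields} the results are
\begin{align}
  \label{eq:dilation}
  \Big|\lambda|\Sigma|-\CV-\int_\Sigma(\nabla_xG)(\nu,\nu)\dmu\Big|
  &\leq Cd^2\,\CR,\\
  \label{eq:translation}
  \Big|\int_\Sigma(\nabla_bG)(\nu,\nu)\dmu\Big|
  &\leq Cd\,\CR,
\end{align}
where
\begin{equation*}
  \CR=(\CU\CA)^{1/2}+(1+|\lambda|)|\Sigma| .
\end{equation*}

\subsection{A first estimate for $\CU$}
\begin{lemma}
  \label{thm:first}
  If $r_0$ is small enough, then $\Sigma$ is a topological sphere and
  \begin{equation*}
    \CA\leq16\pi,\qquad C^{-1}d^2\leq|\Sigma|\leq Cd^2,\qquad
    |\lambda|\leq C,\qquad \CU\leq Cd^2 .
  \end{equation*}
  In particular $\CR\leq C(\CU^{1/2}+d^2)\leq Cd$.
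\end{lemma}
\begin{proof}
  We have $\CU\leq\CA$, and $|\Sigma|+|\CV|\leq Cd^2\CA$ by
  lemma~\ref{thm:size}. So \eqref{eq:dilation} implies
  \begin{equation*}
    |\lambda||\Sigma|\leq Cd^2\CA+Cd^2|\lambda||\Sigma| .
  \end{equation*}
  For small $r_0$ the last term can be absorbed. Together with
  \eqref{eq:one} this yields
  \begin{equation}
    \label{eq:all}
    |\Sigma|+|\CV|+|\lambda||\Sigma|+\CU\leq Cd^2\CA .
  \end{equation}
  By \eqref{eq:split} we conclude that
  $|\CA-4\pi\chi(\Sigma)|\leq Cd^2\CA\leq\half\CA$ for small $r_0$.
  Since $\CA>0$, this forces $\chi(\Sigma)>0$. A two-sided surface in a
  ball is orientable, so $\Sigma$ is a sphere and $\CA\leq16\pi$.

  Now the left hand side of \eqref{eq:all} is at most $Cd^2$.
  Lemma~\ref{thm:size} then gives $d\leq C|\Sigma|^{1/2}+Cd^3$, hence
  $d^2\leq C|\Sigma|$ for small $r_0$. The bound for $\lambda$ follows
  from \eqref{eq:all}.
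\end{proof}

\subsection{A second estimate for $\CU$}
By lemma~\ref{thm:first} we have $\int_\Sigma(1+|\Acirc|)\dmu\leq Cd^2$.
Lemma~\ref{thm:average} thus takes the form
\begin{equation}
  \label{eq:average}
  \int_\Sigma T(\nu,\nu)\dmu=\frac{|\Sigma|}{3}\tr T(q)+O(d^3)
  \qquad\text{whenever }|T|+|\nabla T|\leq C .
\end{equation}

\begin{lemma}
  \label{thm:second}
  We have $\big|\lambda+\tfrac13\Scal(q)\big|\leq Cd$ and
  $\CU\leq Cd^3$.
\end{lemma}
\begin{proof}
  Equation \eqref{eq:average} with $T=2G$ and with $T=\Ric$ gives
  \begin{equation}
    \label{eq:V}
    \CV=-\frac{|\Sigma|}{3}\Scal(q)+O(d^3),
    \qquad
    \int_\Sigma\Ric(\nu,\nu)\dmu=\frac{|\Sigma|}{3}\Scal(q)+O(d^3).
  \end{equation}
  Since $|\nabla_xG|\leq Cd$ and $\CR\leq Cd$, estimate
  \eqref{eq:dilation} shows that $\lambda|\Sigma|=\CV+O(d^3)$. Dividing
  by $|\Sigma|\geq C^{-1}d^2$ proves the first claim. The two leading
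  terms on the right of \eqref{eq:one} now cancel, which proves the
  second.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}
By lemma~\ref{thm:first} the surface is a sphere. The estimate for
$\lambda$ follows from lemma~\ref{thm:second}, because $d\leq2r$ and
$|\Scal(p)-\Scal(q)|\leq Cr$.

It remains to evaluate the translation. The tensor $T=\nabla_bG$
satisfies $|T|+|\nabla T|\leq C$ and $\tr T=-\half\nabla_b\Scal$.
Combining \eqref{eq:average} with \eqref{eq:translation} we find
\begin{equation*}
  \frac{|\Sigma|}{6}\,|\nabla_b\Scal(q)|
  \leq Cd\,\CR+Cd^3
  \leq Cd\,\CU^{1/2}+Cd^3 .
\end{equation*}
As $b$ is arbitrary and $|\Sigma|\geq C^{-1}d^2$, this gives
\begin{equation}
  \label{eq:gradient}
  |\nabla\Scal(q)|\leq C\big(d^{-1}\CU^{1/2}+d\big).
\end{equation}
By lemma~\ref{thm:second} the right hand side is at most $Cd^{1/2}$.
Since $q\in B_r(p)$ and $|\nabla^2\Scal|\leq C$, we obtain
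$|\nabla\Scal(p)|\leq Cr^{1/2}$. The last statement of the theorem
follows by letting $r\to0$.\qed

\section{Expansion of the Willmore functional and sharper rates}
\label{sec:expansion}
Let $\Sigma$ be as in theorem~\ref{thm:main}. Inserting \eqref{eq:V}
and $\CU\leq Cd^3\leq Cr|\Sigma|$ into \eqref{eq:split} gives the
expansion found in \cite{LM10},
\begin{equation*}
  \CW(\Sigma)=8\pi-\frac{|\Sigma|}{3}\Scal(p)+O(r|\Sigma|).
\end{equation*}
The estimates for $\CU$ and $\nabla\Scal$ that appear in the course of
the proof in \cite{LM10} can be recovered as well, by using
\eqref{eq:minkowski} once more with a linear weight.

\begin{proposition}
  The surfaces in theorem~\ref{thm:main} satisfy
  $\CU\leq C|\Sigma|^2$, and if one of them exists in $B_r(p)$, then
  $|\nabla\Scal(p)|\leq Cr$.
\end{proposition}
\begin{proof}
  Put $\eta=d^2(\CU^{1/2}+d^2)$. We take components in the orthonormal
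  frame obtained by radial parallel transport from $q$, whose covariant
  derivative is $O(d)$, and sum over repeated indices. Let
  \begin{equation*}
    m_{kij}=\int_\Sigma x_k\big(\nu_i\nu_j-\tfrac13\delta_{ij}\big)\dmu,
    \qquad v_j=m_{llj}.
  \end{equation*}
  Let $S$ be symmetric and trace free with constant components, so that
  $|\nabla S|\leq Cd|S|$. Integrating \eqref{eq:minkowski} gives
  \begin{equation}
    \label{eq:constant}
    \int_\Sigma S(\nu,\nu)\dmu=O(|S|\eta).
  \end{equation}
  Likewise we integrate $\divS(x_kY)=x_k\divS Y+Y_k+O(d^3|S|)$, where
  \begin{equation*}
    Y_k=2S(\nu,\nu)x_k-2g(x,\nu)(S\nu)_k+(Sx)_k-S(x,\nu)\nu_k .
  \end{equation*}
  The result is
  \begin{equation*}
    5S_{ij}m_{kij}-2S_{kj}v_j-S_{ij}m_{ijk}=O(|S|d\eta).
  \end{equation*}
  For each $k$ choose $S_{ij}=m_{kij}$, and sum over $k$. This yields
  \begin{equation*}
    5|m|^2-2|v|^2-m_{kij}m_{ijk}\leq Cd\eta|m| .
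  \end{equation*}
  Here $m_{kij}m_{ijk}\leq|m|^2$. Moreover $|v|^2\leq\frac53|m|^2$,
  because
  $P_{kij}=\half(\delta_{ki}v_j+\delta_{kj}v_i)-\frac13\delta_{ij}v_k$
  satisfies $m_{kij}P_{kij}=|v|^2$ and $|P|^2=\frac53|v|^2$. So the
  left hand side is at least $\frac23|m|^2$, and $|m|\leq Cd\eta$.

  Now expand $\Ric^\circ=\Ric-\frac13\Scal\,g$ and $\nabla_xG$ at $q$
  to first order, with remainders $O(d^2)$. By \eqref{eq:constant}, the
  bound for $m$, and \eqref{eq:gradient},
  \begin{equation*}
    \int_\Sigma\Ric^\circ(\nu,\nu)\dmu=O(\eta),
    \qquad
    \int_\Sigma(\nabla_xG)(\nu,\nu)\dmu
    =O\big(|m|+d^3|\nabla\Scal(q)|+d^4\big)=O(\eta).
  \end{equation*}
  Hence \eqref{eq:dilation} gives $\lambda|\Sigma|=\CV+O(\eta)$, and
  \eqref{eq:one} becomes
  \begin{equation*}
    \CU\leq-3\int_\Sigma\Ric^\circ(\nu,\nu)\dmu+C\eta
    \leq Cd^2\,\CU^{1/2}+Cd^4 .
  \end{equation*}
  Thus $\CU\leq Cd^4\leq C|\Sigma|^2$, and the second claim follows
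  from \eqref{eq:gradient}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{DM05} C.~De~Lellis and S.~M\"uller.
  Optimal rigidity estimates for nearly umbilical surfaces.
  \emph{J. Differential Geom.}, 69:75--110, 2005.
\bibitem{DM06} C.~De~Lellis and S.~M\"uller.
  A $C^0$ estimate for nearly umbilical surfaces.
  \emph{Calc. Var. Partial Differential Equations}, 26:283--296, 2006.
\bibitem{EKMS} M.~Eichmair, T.~Koerber, J.~Metzger, and F.~Schulze.
  Huisken--Yau-type uniqueness for area-constrained Willmore spheres.
  \emph{Duke Math. J.}, 173, 2024.
\bibitem{Fr} A.~Friedrich.
  Concentration of small Hawking type surfaces. arXiv:1909.02388.
\bibitem{Hu} C.-K. Huang.
  Asymptotic analysis of embedded Willmore spheres in 3-dimensional
  manifolds. arXiv:1710.08732.
\bibitem{IMM} N.~Ikoma, A.~Malchiodi, and A.~Mondino.
  Foliation by area-constrained Willmore spheres near a non-degenerate
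  critical point of the scalar curvature. arXiv:1806.00390.
\bibitem{LM10} T.~Lamm and J.~Metzger.
  Small surfaces of Willmore type in Riemannian manifolds.
  \emph{Int. Math. Res. Not.}, 2010(19):3786--3813. arXiv:0909.0590.
\bibitem{LM13} T.~Lamm and J.~Metzger.
  Minimizers of the Willmore functional with a small area constraint.
  \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 30:497--518,
  2013.
\bibitem{LMS11} T.~Lamm, J.~Metzger, and F.~Schulze.
  Foliations of asymptotically flat manifolds by surfaces of Willmore
  type. \emph{Math. Ann.}, 350:1--78, 2011.
\bibitem{LMS20} T.~Lamm, J.~Metzger, and F.~Schulze.
  Local foliation of manifolds by surfaces of Willmore type.
  \emph{Ann. Inst. Fourier}, 70:1639--1662, 2020.
\bibitem{LaMo} P.~Laurain and A.~Mondino.
  Concentration of small Willmore spheres in Riemannian 3-manifolds.
  \emph{Anal. PDE}, 7:1901--1921, 2014.
\bibitem{Me} J.~Metzger.
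  Refined position estimates for surfaces of Willmore type in
  Riemannian manifolds. arXiv:1908.11577.
\bibitem{Mi} T.~Miura.
  Geometric inequalities involving mean curvature for closed surfaces.
  arXiv:2004.01409.
\bibitem{Mo} A.~Mondino.
  Some results about the existence of critical points for the Willmore
  functional. \emph{Math. Z.}, 266:583--622, 2010.
\bibitem{Si} L.~Simon.
  Existence of surfaces minimizing the Willmore functional.
  \emph{Comm. Anal. Geom.}, 1:281--326, 1993.
\bibitem{To} P.~M. Topping.
  Sharp diameter estimates via integral geometry. arXiv:2610.34367.
\bibitem{Ye} R.~Ye.
  Foliation by constant mean curvature spheres.
  \emph{Pacific J. Math.}, 147:381--396, 1991.
\end{thebibliography}
\end{document}
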